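# Varadhan's formula without locality and without Harnack inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_t$ be a self-adjoint, positivity preserving contraction semigroup on an $L^2$ space. We show that $t\log\langle f,T_tg\rangle$ is monotone in $t$ for all nonnegative unit vectors $f,g$. We deduce the integrated Varadhan formula for every such semigroup, with an intrinsic distance defined from its quadratic form. No locality, regularity or Markov property is assumed. We also prove that $t\log T_tf$ converges almost everywhere. Finally, we show that a continuous heat kernel satisfies the pointwise Varadhan formula as soon as, locally, $p_t(x,x)\le e^{M(t)}$ with $\int_0^1\sqrt{M(t)/t}\,dt<\infty$. This integral condition is sharp.

## 1. Introduction

### 1.1 Previous results

Varadhan [Va] proved that $t\log p_t(x,y)\to-d(x,y)^2/4$ as $t\downarrow0$ for heat kernels of elliptic operators. The general theory has two forms.

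**The integrated formula** is
$$\lim_{t\downarrow0}t\log\langle 1_A,T_t1_B\rangle=-\tfrac14d(A,B)^2. \tag{1}$$
Following Ramírez [Ra], Hino and Ramírez [HR] proved (1) for conservative strongly local Dirichlet forms on probability spaces. They also obtained convergence of $t\log T_t1_A$ in measure. Ter Elst, Robinson and Sikora [ERS, Theorem 2.2] proved (1) for relatively compact sets and for relaxations of strongly local Markovian forms dominated by a regular diffusion with a proper intrinsic metric. Ariyoshi and Hino [AH] proved it for all strongly local symmetric Dirichlet forms on σ-finite spaces. Hino and Matsuura [HM] added certain lower-order perturbations, possibly non-symmetric. These are the most general results I know, and all concern local operators. Dello Schiavo and Suzuki [DS] give conditions identifying the distance in (1) with a prescribed geometric one.

**The pointwise formula** was proved by Norris [No] on Lipschitz Riemannian manifolds, and by Ramírez [Ra] under volume doubling and a Poincaré inequality. Theorem 2.5 of [ERS] proves it for diffusions with a continuous kernel under two further hypotheses: a parabolic Harnack inequality, and continuity of all bounded functions with energy density at most one. These arguments, like the recent one in [WYZ], need a Harnack inequality or a local Gaussian lower bound as input.

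### 1.2 Results

Throughout, $(X,\mu)$ is a σ-finite measure space and $H\ge0$ is a self-adjoint operator on the real space $L^2=L^2(\mu)$, whose norm is $\|\cdot\|$. Its closed form is $(\mathcal E,\mathcal F)$, and $\mathcal E(u)=\mathcal E(u,u)$. **The only standing assumption is that $T_t=e^{-tH}$ preserves positivity.**

**Theorem 1 (monotonicity).** *Let $f,g\ge0$ with $\|f\|,\|g\|\le1$, let $\alpha,\beta\in L^\infty$, and put*
$$P(t)=\langle e^{\alpha/t}f,\,T_t(e^{\beta/t}g)\rangle .$$
*Then $P(t)^t$ is nonincreasing on $(0,\infty)$. If $\alpha=\beta=0$, then $P(t)^{1/t}$ is also nondecreasing. In that case either $P\equiv0$, or $P>0$ on $(0,\infty)$ and*
$$t\,|P'(t)|\le P(t)\log\frac1{P(t)}. \tag{2}$$

Let $\mathrm{Lip}_1$ be the set of $\psi\in L^\infty$ such that $\psi\mathcal F\subset\mathcal F$ and, for some measurable $\gamma:X\to[0,1]$,
$$\mathcal E(\psi u)-\mathcal E(\psi^2u,u)=\int\gamma u^2\,d\mu\qquad(u\in\mathcal F). \tag{3}$$
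For the Laplacian, $\gamma=|\nabla\psi|^2$. For measurable sets $A,B$ define
$$d(A,B)=\sup_{\psi\in\mathrm{Lip}_1}\Big(\operatorname*{ess\,inf}_B\psi-\operatorname*{ess\,sup}_A\psi\Big)\in[0,\infty],$$
with $d(A,B)=\infty$ if either set is null. For regular strongly local Dirichlet forms this is the distance of [ERS]. Proposition 7 computes it for every regular Dirichlet form.

**Theorem 2 (integrated and almost everywhere formulas).** *Let $f,g\in L^2$ be nonnegative and nonzero, and put $A=\{f>0\}$, $B=\{g>0\}$.*

*(a) As $t\downarrow0$, both*
$$t\log\frac{\langle f,T_tg\rangle}{\|f\|\,\|g\|}\qquad\text{and}\qquad t\log\|1_AT_t1_B\|_{2\to2}$$
*increase to $-d(A,B)^2/4$.*

*(b) There is a measurable $d_A:X\to[0,\infty]$ with $d(A,E)=\operatorname{ess\,inf}_Ed_A$ for all measurable $E$. For the version of $T_tf(x)$ that is continuous in $t>0$,*
$$\lim_{t\downarrow0}t\log T_tf(x)=-\tfrac14d_A(x)^2\qquad\text{for almost every }x.$$

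Adding a constant to $H$ changes neither $\mathrm{Lip}_1$ nor the limits. So the limit formulas also hold when $H$ is only bounded below.

Call a nonincreasing function $M:(0,1]\to[1,\infty)$ *admissible* if
$$\int_0^1\sqrt{M(t)/t}\,dt<\infty .$$
When $X$ has a topology, put
$$d_c(x,y)=\sup\{\psi(y)-\psi(x):\psi\in\mathrm{Lip}_1\cap C(X)\}.$$

**Theorem 3 (pointwise formula).** *Let $X$ be a second countable topological space and $\mu$ a σ-finite Borel measure of full support. Suppose each $T_t$ has a continuous kernel $p_t:X\times X\to[0,\infty)$ with $p_t(x,x)>0$. Suppose each point has an open neighbourhood $V$ and an admissible $M$ such that*
$$p_t(z,z)\le e^{M(t)}\qquad(z\in V,\ 0<t\le1). \tag{4}$$
*Then for all $x,y\in X$,*
$$\lim_{t\downarrow0,\ x'\to x,\ y'\to y}t\log p_t(x',y')=-\tfrac14d_c(x,y)^2 .$$
*Moreover, $d_c:X\times X\to[0,\infty]$ is continuous, and it is finite if $X$ is connected. Every element of $\mathrm{Lip}_1$ has a continuous version, and $d(A,B)=\operatorname{ess\,inf}_{A\times B}d_c$ for all measurable $A,B$.*

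In particular, the convergence is uniform on compact sets where $d_c$ is finite.

**Theorem 4 (sharpness).** *Let $M:(0,1]\to[1,\infty)$ be nonincreasing and not admissible. There is a regular strongly local Dirichlet form on $[0,1]$, with $d_c(x,y)=|x-y|$ and a continuous heat kernel, such that*
$$1\le p_t(x,x)\le C\big(t^{-3/2}+e^{M(t)}\big)\qquad(x\in[0,1],\ 0<t\le1),$$
*but $\liminf_{t\downarrow0}t\log p_t(0,1)=-\infty$.*

Thus a small-time bound $\log p_t(x,x)\le Ct^{-1}(\log\frac1t)^{-b}$ guarantees Varadhan's formula if and only if $b>2$.

### 1.3 What is new, and what is borrowed

Theorem 2(a) removes locality and the Markov property from the formula of [HR, ERS, AH], and shows that the convergence is monotone. To my knowledge, the monotonicity and the almost everywhere convergence are new even for strongly local Dirichlet forms. I do not treat non-symmetric forms, so that part of [HM] is not covered.

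Theorem 3 needs no Harnack inequality, doubling, Poincaré inequality or locality. The Harnack hypothesis of [ERS, Theorem 2.5] gives $0<p_t(x,x)\le Ct^{-\nu}p_T(x,x)$ for $t<T$, so that theorem is a special case. Its continuity hypothesis on $\mathrm{Lip}_1$ becomes a conclusion.

The monotonicity of $P^{1/t}$ is the continuous-time analogue of a theorem of Sağlam [Sa] on powers of nonnegative symmetric matrices, which he proved by an entropy method. Our applications rest on the monotonicity of $P^t$. Its proof splits an entropy into a kinetic term and a Fisher information, an idea from the Schrödinger problem [Le]. See [CT] for time derivatives of the entropic cost under curvature assumptions. We also use the exponential weights of Davies [Da] and, in the counterexample, Nash's argument [Na].

## 2. Proof of Theorem 1

**Matrices.** Let $L$ be a symmetric, negative semidefinite matrix with $L_{ij}\ge0$ for $i\ne j$, and let $T_t=e^{tL}$. Assume that $f,g$ have strictly positive entries. Fix $t>0$. For $0\le s\le t$ put
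$$u(s)=e^{sL}(e^{\alpha/t}f),\qquad v(s)=e^{(t-s)L}(e^{\beta/t}g).$$
These vectors are strictly positive. The numbers $P=P(t)=\langle u,v\rangle$ and $Q=\langle Lu,v\rangle$ do not depend on $s$. Set
$$a_{ij}=u_iv_j,\qquad z_i=\sqrt{u_iv_i},\qquad J(s)=\tfrac12\sum_iu_iv_i\log\frac{u_i}{v_i}.$$
By symmetry of $L$ we have $Q=D-R$, where
$$D=\tfrac12\sum_{i,j}L_{ij}\big(\sqrt{a_{ij}}-\sqrt{a_{ji}}\big)^2\ge0,\qquad R=-\langle z,Lz\rangle\ge0 .$$
Differentiating and symmetrising gives
$$J'=Q+\tfrac12\sum_i\big(v_i(Lu)_i-u_i(Lv)_i\big)\log\frac{u_i}{v_i}
=Q-\tfrac14\sum_{i,j}L_{ij}(a_{ij}-a_{ji})\log\frac{a_{ij}}{a_{ji}} .$$
The Cauchy–Schwarz inequality applied to $\int_b^ax^{-1/2}dx$ gives $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. Hence
$$-J'\ge2D-Q=D+R\ge|Q|,$$
and so $t|Q|\le J(0)-J(t)$.

Put $\bar\alpha=t^{-1}\sum_i\alpha_iu_i(0)v_i(0)$ and $\bar\beta=t^{-1}\sum_i\beta_iu_i(t)v_i(t)$. Jensen's inequality and $\|f\|\le1$ give
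$$J(0)=\bar\alpha+\tfrac12\sum_iu_i(0)v_i(0)\log\frac{f_i^2}{u_i(0)v_i(0)}\le\bar\alpha+\tfrac12P\log\frac1P .$$
Likewise $-J(t)\le\bar\beta+\frac12P\log\frac1P$. Therefore
$$t|Q|\le\bar\alpha+\bar\beta+P\log\frac1P .$$
Since $tP'(t)=tQ-\bar\alpha-\bar\beta$, we obtain $(t\log P)'\le0$. If $\alpha=\beta=0$, we obtain (2), and hence also $(t^{-1}\log P)'\ge0$. Both monotonicity statements extend to nonnegative $f,g$ by continuity.

**The general case.** The monotonicity statements are preserved under $L^2$ limits of $f,g$, uniform limits of $\alpha,\beta$, and strong limits of the semigroup. By the spectral theorem, $\exp(t(T_h-I)/h)\to T_t$ strongly as $h\downarrow0$. So it suffices to treat simple functions $f,g,\alpha,\beta$ and the semigroup $\exp(t(T_h-I)/h)$.

Consider finite families of disjoint sets $E_i$ of finite positive measure that cover $\{f+g>0\}$ up to a null set, and on each of which $f,g,\alpha,\beta$ are constant. Let $\Pi$ be the orthogonal projection onto the span of the $1_{E_i}$. These projections form an increasing net converging strongly to $I$. By the power series expansion,
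$$\exp\big(t(\Pi T_h\Pi-I)/h\big)\to\exp\big(t(T_h-I)/h\big)\quad\text{strongly}.$$
In the orthonormal basis $\mu(E_i)^{-1/2}1_{E_i}$ of the range of $\Pi$, the operator $(\Pi T_h\Pi-I)/h$ is a matrix of the kind treated above, and $\alpha,\beta$ act diagonally. This proves both monotonicity statements.

Finally, let $\alpha=\beta=0$ and suppose $P$ is positive at one time. The first statement gives positivity at all earlier times, and the second at all later times. Since $P$ is smooth on $(0,\infty)$, differentiation gives (2). ∎

## 3. The decay rate and its Lipschitz functions

Let $f,g\in L^2$ be nonnegative and nonzero. By Theorem 1 there is $\delta(f,g)\in[0,\infty]$ with
$$t\log\frac{\langle f,T_tg\rangle}{\|f\|\,\|g\|}\ \uparrow\ -\tfrac14\delta(f,g)^2\qquad(t\downarrow0). \tag{5}$$
Put $A=\{f>0\}$ and $B=\{g>0\}$. Let $f',g'\ge0$ be nonzero elements of $L^2$ vanishing off $A$ and $B$ respectively. Positivity gives $\delta(f'\wedge nf,\,g'\wedge ng)\ge\delta(f,g)$. Apply (5) to these truncations and let $n\to\infty$. This yields
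$$\langle f',T_tg'\rangle\le\|f'\|\,\|g'\|\,e^{-\delta(f,g)^2/4t}.$$
Thus $\delta(f',g')\ge\delta(f,g)$. In particular $\delta(f,g)$ depends only on $A$ and $B$.

We write it as $\delta(A,B)$, and put $\delta(A,B)=\infty$ if either set is null. By σ-finiteness, $\delta$ is defined for all pairs of measurable sets. It is symmetric, decreases when the sets increase, and vanishes if $\mu(A\cap B)>0$. We have shown that
$$\|1_AT_t1_B\|_{2\to2}\le e^{-\delta(A,B)^2/4t}\qquad(t>0). \tag{6}$$
We also have
$$\delta\Big(A,\bigcup_{n=1}^\infty B_n\Big)=\inf_n\delta(A,B_n). \tag{7}$$
For finite unions this follows by adding the corresponding functions $g$. For countable unions, pass to the strong limit in (6).

**Proposition 5.** *For $\psi\in L^\infty$ the following are equivalent.*

*(i) $\psi\in\mathrm{Lip}_1$.*

*(ii) $\|e^{\lambda\psi}T_te^{-\lambda\psi}\|_{2\to2}\le e^{\lambda^2t}$ for all $\lambda\in\mathbb R$ and $t>0$.*

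*(iii) $\delta(\{\psi\le a\},\{\psi\ge b\})\ge b-a$ for all $a<b$.*

*Proof.* **(i)⇒(ii).** By the closed graph theorem, multiplication by $\psi$ is bounded on $\mathcal F$. So for $u\in\mathcal F$ the even function $q(\lambda)=\mathcal E(e^{\lambda\psi}u,e^{-\lambda\psi}u)$ is well defined and smooth. The polarised form of (3) gives $q''=-2\int\gamma u^2d\mu$. Hence
$$\mathcal E(e^{\lambda\psi}u,e^{-\lambda\psi}u)=\mathcal E(u)-\lambda^2\int\gamma u^2\,d\mu . \tag{8}$$
This derivation works for any bounded $\gamma$ in (3). For $u_t=e^{\lambda\psi}T_te^{-\lambda\psi}g$, (8) and $\gamma\le1$ give
$$\frac d{dt}\|u_t\|^2=-2\mathcal E(e^{\lambda\psi}u_t,e^{-\lambda\psi}u_t)\le2\lambda^2\|u_t\|^2,$$
which proves (ii).

**(ii)⇒(iii).** For unit vectors $f,g$ supported in $\{\psi\le a\}$ and $\{\psi\ge b\}$, and for $\lambda>0$, (ii) gives $\langle f,T_tg\rangle\le e^{\lambda^2t-\lambda(b-a)}$. Take $\lambda=(b-a)/2t$.

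**(iii)⇒(ii).** Fix $\eta>0$. Only finitely many of the sets $E_j=\{j\eta\le\psi<(j+1)\eta\}$ are non-null, say $N$ of them. By (iii), $\delta(E_i,E_j)\ge r_{ij}:=(|i-j|-1)_+\,\eta$. For nonnegative unit vectors $f,g$ and $\kappa\in\mathbb R$, (6) gives
$$\langle e^{\kappa\psi/s}f,T_s(e^{-\kappa\psi/s}g)\rangle
\le\sum_{i,j}\exp\frac{|\kappa|(r_{ij}+2\eta)-r_{ij}^2/4}{s}
\le N^2\exp\frac{\kappa^2+2|\kappa|\eta}{s}.$$
Apply Theorem 1 with $\alpha=-\beta=\kappa\psi$ and let $s\downarrow0$. For every $t>0$ we obtain
$$t\log\langle e^{\kappa\psi/t}f,T_t(e^{-\kappa\psi/t}g)\rangle\le\kappa^2+2|\kappa|\eta .$$
Let $\eta\downarrow0$ and take $\kappa=\lambda t$. The norm of a positivity preserving operator can be computed on nonnegative vectors, so (ii) follows.

**(ii)⇒(i).** *Step 1: moment bounds.* For a finite sum $F(a,b)=\sum_kF_k(a)G_k(b)$ of products of continuous functions, write $F[T_t]=\sum_kF_k(\psi)T_tG_k(\psi)$. If $F\ge0$ on $[-\|\psi\|_\infty,\|\psi\|_\infty]^2$, then $F[T_t]$ preserves positivity. Indeed, for a simple function $\psi=\sum_i c_i1_{E_i}$ it equals $\sum_{i,j} F(c_i,c_j)1_{E_i}T_t1_{E_j}$, and the general case follows by uniform approximation. Consequently $0\le F\le\tilde F$ implies $\|F[T_t]\|\le\|\tilde F[T_t]\|$.

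Put $C_t=(a-b)^2[T_t]$ and $D_t=(a-b)^4[T_t]$. By (ii), the operator $\cosh\big((a-b)/\sqrt t\big)[T_t]$ has norm at most $e$. Therefore
$$\|C_t\|\le2et,\qquad\|D_t\|\le24et^2 . \tag{9}$$

*Step 2: $\psi\mathcal F\subset\mathcal F$.* Let $\mathcal E_t(u,v)=t^{-1}\langle u-T_tu,v\rangle$. By the spectral theorem, $\mathcal E_t(u)$ increases as $t\downarrow0$, to $\mathcal E(u)$ if $u\in\mathcal F$ and to $\infty$ otherwise. For bounded $\chi$,
$$\mathcal E_t(\chi u)-\mathcal E_t(\chi^2u,u)=\frac1{2t}\big\langle(\chi^2T_t-2\chi T_t\chi+T_t\chi^2)u,u\big\rangle . \tag{10}$$
Choose $c\in(0,1]$ with $c\|\psi\|_\infty\le\frac12$. Then $|(ca)^n-(cb)^n|\le|a-b|$ on the square above, for every $n\ge1$. For $u\in\mathcal F$ and fixed $t$, the number $S=\sup_{n\ge1}\mathcal E_t((c\psi)^nu)$ is finite. Apply (10) with $\chi=(c\psi)^n$. Step 1 and the Cauchy–Schwarz inequality give
$$S\le S^{1/2}\mathcal E(u)^{1/2}+e\|u\|^2 .$$
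So $S\le\mathcal E(u)+2e\|u\|^2$, uniformly in $t$. Hence $\psi u\in\mathcal F$.

*Step 3: the identity (3).* By (9), (10) and Step 2, $C_t/2t$ converges weakly to a bounded, symmetric, positivity preserving operator $G$ with
$$\langle Gu,u\rangle=\mathcal E(\psi u)-\mathcal E(\psi^2u,u)\qquad(u\in\mathcal F).$$
For $u\in\mathcal F$ we have $4t^{-1}\langle T_tu_+,u_-\rangle=\mathcal E_t(u)-\mathcal E_t(|u|)\le\mathcal E(u)$. Since $(a-b)^2\le\eta+\eta^{-1}(a-b)^4$, Step 1 gives
$$0\le t^{-1}\langle C_tu_+,u_-\rangle\le\eta\,\mathcal E(u)+24et\,\eta^{-1}\|u\|^2 .$$
Let $t\downarrow0$ and then $\eta\downarrow0$. We get $\langle Gu_+,u_-\rangle=0$ for $u\in\mathcal F$, and by density for all $u\in L^2$. Thus $G$ commutes with multiplication by every indicator function. Since $\mu$ is σ-finite, $G$ is multiplication by some $\gamma\in L^\infty$, and $\gamma\ge0$.

Now (8) holds with this $\gamma$. By (ii),
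$$\mathcal E_t(e^{\lambda\psi}u,e^{-\lambda\psi}u)\ge t^{-1}(1-e^{\lambda^2t})\|u\|^2 .$$
Letting $t\downarrow0$ gives $\mathcal E(u)-\lambda^2\int\gamma u^2d\mu\ge-\lambda^2\|u\|^2$. Letting $\lambda\to\infty$ and using the density of $\mathcal F$ gives $\gamma\le1$. ∎

## 4. Proof of Theorem 2

Normalise $\|f\|=1$. The map $t\mapsto T_tf$ is smooth from $(0,\infty)$ to $L^2$. Taylor's formula with integral remainder and Fubini's theorem therefore give a jointly measurable version $u(t,x)$ of $T_tf(x)$ that is $C^1$ in $t$.

**Lemma 6.** *There is a measurable $\rho:X\to[0,\infty]$ such that $t\log u(t,x)\to-\rho(x)^2/4$ for almost every $x$.*

*Proof.* Apply the dichotomy in Theorem 1 with $g$ a normalised indicator. It shows that $Y=\{T_tf>0\}$ is independent of $t>0$, up to null sets. After discarding a null set, we have $u\ge0$ everywhere, $u(\cdot,x)\equiv0$ for $x\notin Y$, and $u(t,x)>0$ for $x\in Y$ and rational $t$. Put $\rho=\infty$ off $Y$.

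For $0<s<t$ define $h=\big((T_tf)^t/(T_sf)^s\big)^{1/(t-s)}$ on $Y$. We claim that
$$\int_Yh^2\,d\mu\le1 . \tag{11}$$
Let $E\subset Y$ be a set of finite positive measure on which $\log T_sf$ and $\log T_tf$ are bounded. Put
$$Z=\|h1_E\|,\qquad g=h1_E/Z,\qquad\beta=1_E\,s\log(h/T_sf).$$
Then $e^{\beta/s}T_sf=h=e^{\beta/t}T_tf$ on $E$. So in Theorem 1, with $\alpha=0$, we have $P(s)=P(t)=Z$. Hence $Z^t\le Z^s$, that is, $Z\le1$. Exhausting $Y$ by such sets proves (11).

Put $F=t\log u$ where $u>0$. Letting $s\uparrow t$ in (11), Fatou's lemma gives
$$\int_{\{u(t,\cdot)>0\}}\exp\big(2\,\partial_tF(t,x)\big)\,d\mu(x)\le1\qquad(t>0).$$
By Tonelli's theorem, for almost every $x\in Y$ the function $(\partial_tF)_+$ is integrable on $\{t\le n:u(t,x)>0\}$ for every $n$.

Fix such an $x$. Then $u(\cdot,x)$ has no zero. Otherwise there would be an interval $(t_0,t_1]$, with $t_0>0$, on which $u>0$ and with $u(t_0,x)=0$. On it $F$ would rise from $-\infty$ to a finite value, contradicting integrability.

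The function $F(t,x)-\int_0^t(\partial_sF)_+\,ds$ is nonincreasing. So $F(t,x)$ has a limit in $(-\infty,\infty]$ as $t\downarrow0$. The limit is at most $0$ almost everywhere, because $T_{t_n}f\to f$ almost everywhere along some sequence $t_n\downarrow0$. ∎

Call a set $E\subset Y$ *good* if $0<\mu(E)<\infty$ and the convergence in Lemma 6 is uniform on $E$. By Egorov's theorem, applied to $\sup_{t\le1/n}|F+\rho^2/4|$, every measurable subset of $Y$ is a countable union of good sets and a null set. For good $E$, uniform convergence gives
$$t\log\int_Eu(t,x)\,d\mu(x)\to-\tfrac14\operatorname*{ess\,inf}_E\rho^2 .$$
Also $\delta(A,X\setminus Y)=\infty$. By (7), therefore,
$$\delta(A,E)=\operatorname*{ess\,inf}_E\rho\qquad\text{for every measurable }E. \tag{12}$$
In particular $\rho=0$ almost everywhere on $A$.

Next let $0\le a<b<\infty$ and $K=\{\rho\ge b\}$. We claim that
$$\delta(\{\rho\le a\},K)\ge b-a. \tag{13}$$
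We may assume that $K$ is non-null. Choose $v\in L^2$ with $v\ge0$ and $\{v>0\}=K$. For a good set $E\subset\{\rho\le a\}$ and $0<\theta<1$,
$$\langle T_tf,v\rangle=\langle T_{\theta t}f,T_{(1-\theta)t}v\rangle\ge e^{-(a^2+o(1))/(4\theta t)}\langle1_E,T_{(1-\theta)t}v\rangle .$$
Together with (12), this gives
$$b^2\le\delta(A,K)^2\le\frac{a^2}\theta+\frac{\delta(E,K)^2}{1-\theta}.$$
Taking the infimum over $\theta$ yields $b\le a+\delta(E,K)$. Now (7) gives (13).

By (13) and Proposition 5, $\rho\wedge N\in\mathrm{Lip}_1$ for every $N$. Hence (12) gives $d(A,E)\ge\delta(A,E)$ for all $E$. The implication (i)⇒(iii) gives the opposite inequality. Thus $d=\delta$.

Part (b) follows with $d_A=\rho$, and the first assertion of (a) is (5). The function $t\log\|1_AT_t1_B\|_{2\to2}$ is a supremum of nonincreasing functions by Theorem 1. Its limit is determined by (5) and (6). ∎

### The distance for regular Dirichlet forms

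Let $\mathcal E$ be a regular Dirichlet form on a locally compact separable metric space. The Beurling–Deny formula [FOT, §§3.2, 4.5] states that, for quasi-continuous versions of $u\in\mathcal F$,
$$\mathcal E(u)=\int d\Gamma^c(u)+\iint_{x\ne y}(u(x)-u(y))^2\,J(dx,dy)+\int u^2\,d\kappa .$$
Here $J$ is the symmetric jump measure, $\kappa$ is the killing measure, and $\Gamma^c$ is the strongly local energy measure. The last obeys the Leibniz rule and extends to $\mathcal F_{\rm loc}$.

**Proposition 7.** *A bounded function $\psi$ belongs to $\mathrm{Lip}_1$ if and only if $\psi\in\mathcal F_{\rm loc}$, $\Gamma^c(\psi)\le\mu$, and its quasi-continuous version satisfies $\psi(x)=\psi(y)$ for $J$-almost every $(x,y)$.*

*Proof.* By regularity, $\mathrm{Lip}_1\subset\mathcal F_{\rm loc}$. For bounded $\psi\in\mathcal F_{\rm loc}$ and $u\in\mathcal F\cap C_c$, the Leibniz rule and direct expansion give
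$$\mathcal E(\psi u)-\mathcal E(\psi^2u,u)=\int u^2\,d\Gamma^c(\psi)+\iint(\psi(x)-\psi(y))^2u(x)u(y)\,J(dx,dy).$$
If (3) holds, polarise and test on nonnegative functions with disjoint supports. This shows that $\psi(x)=\psi(y)$ for $J$-almost every $(x,y)$. It follows that $\Gamma^c(\psi)=\gamma\mu$.

Conversely, the stated conditions give (3) on $\mathcal F\cap C_c$, together with $\mathcal E(\psi u)\le2\|\psi\|_\infty^2\mathcal E(u)+2\|u\|^2$. By density, $\psi\mathcal F\subset\mathcal F$ and (3) holds on $\mathcal F$. ∎

So jumps have length zero, and the killing measure does not enter the conditions. For example, take a ball $K\subset\mathbb R^n$ and
$$\mathcal E(u)=\int|\nabla u|^2dx+\iint_{K\times K}(u(x)-u(y))^2\,dx\,dy .$$
The distance in Theorem 2 is then the one induced by $\min\{|x-y|,\ \operatorname{dist}(x,K)+\operatorname{dist}(y,K)\}$.

## 5. Proof of Theorem 3

**Step 1: the semigroup identity at every point.** For $x\in X$, let $e_n^x=1_{E_n}/\mu(E_n)$, where the sets $E_n$ have finite positive measure and lie in the successive members of a decreasing neighbourhood base of $x$. By continuity, $\langle e_n^x,T_te_m^y\rangle\to p_t(x,y)$ as $n,m\to\infty$. Hence $T_te_n^x$ is Cauchy in $L^2$. Its limit is its pointwise limit $p_t^x=p_t(\cdot,x)$. It follows that for all $x,y$,
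$$T_sp_t^x=p_{s+t}^x,\qquad\langle p_s^x,p_t^y\rangle=p_{s+t}(x,y). \tag{14}$$
In particular $p_t$ is symmetric, $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$, and $p_t(x,x)$ is nonincreasing in $t$.

**Step 2: approximate monotonicity of the kernel.** The maximum of two admissible functions is admissible. So $X$ is the union of an increasing sequence of open sets $V_j$, each satisfying (4) for some admissible function. Fix one such pair $V,M$. Replacing $M(t)$ by $\frac2t\int_{t/2}^tM$, we may assume that $M$ is continuous.

The function $\tau(\varepsilon)=\sqrt{\varepsilon/M(\varepsilon)}$ is continuous and strictly increasing, with $\tau(0+)=0$. Let $\varepsilon(t)$ be its inverse, and put
$$m(t)=M(\varepsilon(t))=\frac{\varepsilon(t)}{t^2},\qquad I(t)=\int_0^{\varepsilon(t)}\frac{d\sigma}{\tau(\sigma)} .$$
Admissibility gives $I(t)\to0$ as $t\downarrow0$. Moreover,
$$tm(t)=\frac{\varepsilon(t)}t\le I(t),\qquad
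\int_0^tm(s)\,ds=\int_0^{\varepsilon(t)}\!\!\int_{\tau(\sigma)}^t\frac{ds}{s^2}\,d\sigma\le I(t).$$
Choose $t_0\le\tau(1)$ with $I(t_0)\le\frac12$. Then $\varepsilon(t)\le t/2$ for $t\le t_0$. For $x,y\in V$ and $t\le t_0$ put
$$W_t(x,y)=1-t\log p_t(x,y).$$
By (4), $W_t\ge1-tM(t)\ge1-tm(t)\ge\frac12$.

For fixed $\varepsilon\in(0,1]$, apply Theorem 1 to $f=e^{-M(\varepsilon)/2}p^x_{\varepsilon/2}$ and $g=e^{-M(\varepsilon)/2}p^y_{\varepsilon/2}$. Both have norm at most one, and $P(s)=e^{-M(\varepsilon)}p_{s+\varepsilon}(x,y)$. Hence $t\mapsto p_t(x,y)$ either vanishes identically, or is positive and smooth with
$$(t-\varepsilon)\,\partial_t\log p_t(x,y)\le M(\varepsilon)-\log p_t(x,y)\qquad(0<\varepsilon<t\le1).$$
In the second case, choose $\varepsilon=\varepsilon(t)$ in this inequality. We get
$$\partial_tW_t\ge-\frac{tM(\varepsilon)-\varepsilon\log p_t(x,y)}{t-\varepsilon}=-\frac{t\,m(t)}{t-\varepsilon}\,W_t\ge-2m(t)W_t .$$

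Put $\omega(t)=2\int_0^tm$, so that $\omega(t)\to0$. In both cases $e^{\omega(t)}W_t$ is nondecreasing on $(0,t_0]$. Its limit at $0$ is at least $1$, because $tm(t)\to0$. Write this limit as $1+r(x,y)^2/4$, with $r\in[0,\infty]$. Thus $t\log p_t(x,y)\to-r(x,y)^2/4$, which defines $r$ on all of $X\times X$. For $x,y\in V$ and $0<t\le s\le t_0$,
$$e^{-\omega(t)}\big(1+\tfrac14r(x,y)^2\big)\le W_t(x,y)\le e^{\omega(s)}W_s(x,y). \tag{15}$$

**Step 3: $r$ is a continuous pseudometric.** On $V\times V$, the function $1+r^2/4$ is the infimum of the continuous functions $e^{\omega(s)}W_s$. So $r$ is upper semicontinuous. The right inequality in (15), followed by $s\downarrow0$, gives
$$\liminf_{t\downarrow0,\ x'\to x,\ y'\to y}t\log p_t(x',y')\ge-\tfrac14r(x,y)^2 . \tag{16}$$
Also $r(x,x)=0$, since $p_t(x,x)\ge p_1(x,x)>0$ for $t\le1$.

Let $a>r(x,y)$ and $b>r(y,z)$. By (16) there is an open neighbourhood $U$ of $y$ such that, for all small $t$ and all $y'\in U$,
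$$p_t(x,y')\ge e^{-a^2/4t},\qquad p_t(y',z)\ge e^{-b^2/4t}.$$
Use (14) with the times $at/(a+b)$ and $bt/(a+b)$. It gives $p_t(x,z)\ge\mu(U)e^{-(a+b)^2/4t}$ for small $t$. Hence $r$ satisfies the triangle inequality.

By upper semicontinuity, $r(x,x')\to0$ as $x'\to x$. The triangle inequality now shows that $r$ is continuous. The left inequality in (15) then gives the upper bound matching (16). The classes of the equivalence relation $r<\infty$ are open, so $r$ is finite if $X$ is connected.

**Step 4: $r=d_c$.** We first show that
$$d(A,B)=\operatorname*{ess\,inf}_{A\times B}r . \tag{17}$$
Suppose $a$ exceeds the right side. Then for some $n_0$, the set of $(x,y)\in A\times B$ with $p_{1/n}(x,y)\ge e^{-na^2/4}$ for all $n\ge n_0$ has positive measure. Theorem 2 gives $d(A,B)\le a$.

Suppose instead that $a>0$ is smaller than the right side. By (15), for all small $t$ we have $p_t\le e^{-a^2/4t}$ almost everywhere on $(A\cap V_j)\times(B\cap V_j)$. Theorem 2, applied with $f,g\in L^1\cap L^2$, gives $d(A\cap V_j,B\cap V_j)\ge a$. By (7), $d(A,B)\ge a$. This proves (17).

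By (17) and Proposition 5(iii), a bounded measurable $\psi$ lies in $\mathrm{Lip}_1$ if and only if
$$|\psi(x)-\psi(y)|\le r(x,y)\qquad\text{for almost every }(x,y). \tag{18}$$
If $\psi$ is continuous, (18) holds everywhere, because the set where it fails is open and null. So $d_c\le r$. The functions $r(x,\cdot)\wedge N$ are continuous and satisfy (18), so $d_c\ge r$.

Finally, for $\psi\in\mathrm{Lip}_1$ put
$$\tilde\psi(x)=\operatorname*{ess\,inf}_y\big(\psi(y)+r(x,y)\big).$$
Continuity of $r$ and full support give $\operatorname{ess\,inf}_yr(x,y)=0$ for every $x$. So $\tilde\psi$ is bounded. It is $1$-Lipschitz for $r$, hence continuous. By (18), for almost every $x$,
$$\psi(x)\le\tilde\psi(x)\le\psi(x)+2\operatorname*{ess\,inf}_yr(x,y)=\psi(x).$$
Thus $\tilde\psi$ is a continuous version of $\psi$. ∎

## 6. Proof of Theorem 4

We construct an oscillating weight on $[0,1]$ for which an interval of length $2^{-n}$ delays the heat flow like an interval of length $\ell_n$, where $\sum\ell_n=\infty$.

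**Step 1: the lengths.** We claim that there is a nonincreasing sequence $\ell_n\ge2^{-n}$, $n\ge1$, with $\sum\ell_n=\infty$ and the following property. Writing $\theta_n=\sum_{j\ge n}\ell_j^2$, for each $t\in(0,1]$ there is an $n$ with
$$80\,\theta_n\le t,\qquad8^n\le C\big(t^{-3/2}+e^{M(t)}\big). \tag{19}$$

For $k\ge0$ put $N_k=\lfloor M(2^{-k})/3\rfloor$ and $\nu_k=N_k-N_{k-1}$, with $N_{-1}=0$. Since $M$ is not admissible, $\sum_k2^{-k/2}\sqrt{N_k}=\infty$. Since $\sqrt{N_k}\le\sum_{i\le k}\sqrt{\nu_i}$, also $\sum_k2^{-k/2}\sqrt{\nu_k}=\infty$.

For each $k$ with $\nu_k>0$, take $\nu_k$ copies of the number $(320\cdot2^k\nu_k)^{-1/2}$. Arrange all these numbers as $a_1\ge a_2\ge\cdots$. Then
$$\sum_n a_n=\infty,\qquad\sum_{j>N_k}a_j^2\le2^{-k}/320 .$$
Put $\ell_n=(a_n^2+4^{-n})^{1/2}$. If $2^{-k-1}<t\le2^{-k}$, take the least $n>N_k$ with $\frac43\,4^{-n}\le t/160$. Since $8^{N_k}\le e^{M(t)}$, this $n$ satisfies (19).

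**Step 2: the form.** Divide the positive integers into consecutive finite groups $G_1,G_2,\dots$ with $\sum_{n\in G_k}\ell_n\ge k$. Choose $\lambda_k\ge k$ with $\lambda_k\ell_n\ge1$ for all $n\in G_k$. For such $n$ put $q_n=\lfloor\lambda_k\ell_n\rfloor$. Then $\sum_{n\in G_k}q_n\ge k\lambda_k/2$.

Divide $I_n=[1-2^{1-n},1-2^{-n})$ into $2q_n$ equal cells. Let $w$ take the values $b_n$ and $2-b_n$ on the two halves of each cell, where $b_n\in(0,1]$ solves $b_n(2-b_n)=4^{-n}\ell_n^{-2}$. Then $\mu=w\,dx$ is a probability measure, and
$$\mu(I_n)=2^{-n},\qquad\int_{I_n}\frac{dx}w=2^n\ell_n^2 . \tag{20}$$
Both quantities are shared equally among the cells of $I_n$.

Let $\mathcal F$ consist of the locally absolutely continuous functions $u$ on $[0,1)$ with $u,u'\in L^2(\mu)$. Put $\mathcal E(u)=\int(u')^2d\mu$. This is a strongly local Dirichlet form. Truncating $u$ and then replacing it by $u(\cdot\wedge x)$, with $x\uparrow1$, shows that the elements of $\mathcal F$ constant near $1$ form a core. They are dense in $C[0,1]$, so the form is regular on $[0,1]$. By Proposition 7, $\mathrm{Lip}_1$ consists of the ordinary $1$-Lipschitz functions. Thus $d_c(x,y)=|x-y|$.

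**Step 3: the diagonal bound.** For $u\in\mathcal F$ put $s_j=2^{-j}\sup_{I_j}u^2$ and $e_j=\int_{I_j}(u')^2d\mu$. By (20), the oscillation of $u$ on $\overline{I_j}$ is at most $2^{j/2}\ell_je_j^{1/2}$. Hence
$$\sup_{I_j}|u|\le2^j\|u\|_1+2^{j/2}\ell_j\,\mathcal E(u)^{1/2}, \tag{21}$$
and for $j\ge2$,
$$s_j\le\big(\sqrt{s_{j-1}/2}+\ell_j\sqrt{e_j}\big)^2\le\tfrac34s_{j-1}+3\ell_j^2e_j .$$
Sum the last inequality over $n<j\le j_0$, let $j_0\to\infty$, and use (21). This gives
$$\sum_{j>n}\int_{I_j}u^2d\mu\le\sum_{j>n}s_j\le3s_n+12\ell_n^2\mathcal E(u)\le6\cdot2^n\|u\|_1^2+18\ell_n^2\mathcal E(u).$$
By (21) and $\ell_n\ge2^{-n}$,
$$\sum_{j\le n}\int_{I_j}u^2d\mu\le\big(2^n\|u\|_1+2^{n/2}\ell_1\mathcal E(u)^{1/2}\big)\|u\|_1\le\ell_n^2\mathcal E(u)+(1+\ell_1^2)8^n\|u\|_1^2 .$$
With $C_0=7+\ell_1^2$, we have proved that
$$\|u\|^2\le19\ell_n^2\,\mathcal E(u)+C_08^n\|u\|_1^2\qquad(n\ge1).$$

Let $u\in L^2$ with $\|u\|_1=1$, and put $y(t)=\|T_tu\|^2$. Since $T_t$ contracts $L^1$, we have $y'\le-y/(19\ell_j^2)$ whenever $y\ge2C_08^j$. So the nonincreasing function $y$ spends time at most $19\ell_j^2\log8\le40\ell_j^2$ in $[2C_08^j,2C_08^{j+1}]$. Therefore $y(t)\le2C_08^n$ for $t\ge40\theta_n$. By duality and (19),
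$$\|T_t\|_{1\to\infty}\le\|T_{t/2}\|_{1\to2}^2\le C\big(t^{-3/2}+e^{M(t)}\big)\qquad(0<t\le1). \tag{22}$$

**Step 4: continuity of the kernel.** By (22), each $T_t$ is Hilbert–Schmidt. So $H$ has an orthonormal eigenbasis $\varphi_i$ with eigenvalues $E_i$. For every $s>0$ we have $\sum_i e^{-sE_i}<\infty$ and $\|\varphi_i\|_\infty\le C_se^{sE_i}$.

Testing the eigenvalue equation against $v(x)=\int_0^x\zeta$, with $\zeta\in C_c([0,1))$, gives $w\varphi_i'=E_i\int_x^1\varphi_i\,d\mu$. By (20),
$$\int_0^1\frac{\mu([x,1])}{w(x)}\,dx\le2\theta_1<\infty .$$
Hence $\varphi_i'$ is Lebesgue integrable, and $\varphi_i$ is continuous on $[0,1]$. The series $p_t(x,y)=\sum_i e^{-tE_i}\varphi_i(x)\varphi_i(y)$ converges uniformly, so the kernel is continuous. It obeys the bound (22) everywhere. The constant eigenfunction gives $p_t(x,x)\ge1$.

**Step 5: failure of Varadhan's formula.** Fix $k\ge2$ and put $\lambda=\lambda_k$. By (21), evaluation at $0$ is continuous on $\mathcal F$. So there is $h\in\mathcal F$ with
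$$\mathcal E(h,v)+\lambda^2\langle h,v\rangle=v(0)\qquad(v\in\mathcal F).$$
Take $v=(H+\lambda^2)^{-1}\phi=\int_0^\infty e^{-\lambda^2t}T_t\phi\,dt$ with $0\le\phi\in L^2$; the integral converges in $\mathcal F$. We find that
$$h(y)=\int_0^\infty e^{-\lambda^2t}p_t(0,y)\,dt\ge0\qquad\text{for almost every }y .$$
Taking $v=1$, and then the test functions of Step 4, gives
$$\lambda^2\int h\,d\mu=1,\qquad-wh'=\lambda^2\int_x^1h\,d\mu .$$
Thus $h$ is nonincreasing, and $h(\frac12)\le2\lambda^{-2}\le2$.

Let $[a,b)$ and $[b,c)$ be consecutive cells of $I_n$, with $n\in G_k$. By (20),
$$h(a)-h(c)\ge h(a)-h(b)\ge\lambda^2\cdot\frac{2^n\ell_n^2}{2q_n}\cdot\frac{2^{-n}}{2q_n}\,h(c)\ge\tfrac14h(c).$$
So $h(c)\le\frac45h(a)$. There are at least $k\lambda_k/2$ disjoint pairs of such cells, all in $[\frac12,1)$. By Fatou's lemma and continuity of the kernel,
$$\int_0^\infty e^{-\lambda_k^2t}p_t(0,1)\,dt\le\lim_{y\uparrow1}h(y)\le2\,(4/5)^{k\lambda_k/2}. \tag{23}$$

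Suppose that $p_t(0,1)\ge e^{-K/t}$ for some $K>0$ and all small $t$. For large $k$, integrating over $[1/\lambda_k,2/\lambda_k]$ bounds the left side of (23) below by $\lambda_k^{-1}e^{-(2+K)\lambda_k}$. This contradicts (23) as $k\to\infty$. Hence $\liminf_{t\downarrow0}t\log p_t(0,1)=-\infty$. ∎
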